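# A Measurable Riemann Mapping Theorem in Several Complex Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the measurable Riemann mapping theorem from the Riemann sphere to complex projective space of any dimension. The almost complex structure is only bounded and measurable, and its dilatation may be arbitrarily large. The integrability condition is imposed by approximation, and we show that it cannot be replaced by the vanishing of the Nijenhuis tensor almost everywhere.

## 1. Introduction

Let $J$ be a bounded measurable almost complex structure on a manifold $M$ of dimension $2n$. A function $f\in W^{1,2}_{\rm loc}$ is called $J$-holomorphic when
$$df\circ J=i\,df \tag{1.1}$$
almost everywhere. On $\mathbb C^n$ the basic example is the Beltrami system
$$\frac{\partial f}{\partial\bar z}=A\,\frac{\partial f}{\partial z},\tag{1.2}$$
where $A$ is an $n\times n$ matrix function of operator norm at most $k<1$. For $n=1$, the measurable Riemann mapping theorem ([Mor], [AB]) gives a homeomorphic solution for every such $A$.

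For $n\ge2$ the system is overdetermined, and its compatibility condition is the vanishing of the Nijenhuis tensor $N$. Newlander and Nirenberg [NN] showed that this condition yields holomorphic coordinates when $J$ is smooth. Malgrange [Mal] treated $J\in C^{1+\varepsilon}$, and Hill and Taylor [HT] reached $J\in C^r$, $r>1/2$. See [Str] and [Yao] for sharp regularity results. Zhuravlev [Zhu] found homeomorphic solutions of (1.2) for sufficiently small, weakly differentiable $A$. All these results are perturbative, since continuity of $J$ makes $A$ small on small balls. We aim to dispense with both continuity and smallness.

Let $(M,\omega)$ be a closed Kähler manifold, and let $|\cdot|$ be its Riemannian norm. We say $J$ is *$K$-tame* if, almost everywhere,
$$|\xi|^2\le K\,\omega(\xi,J\xi)\quad\text{for all tangent vectors }\xi.\tag{1.3}$$
For $n=1$ this says that the dilatation is at most $K$. For the structure (1.2) one has $\xi=a+b$ and $J\xi=i(a-b)$ with $b=-A^t\bar a$. Hence $\omega(\xi,J\xi)=|a|^2-|b|^2$, and (1.3) holds with $K=(1+k)/(1-k)$.

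Let $\mathcal J_K(M)$ be the set of almost everywhere limits of sequences of smooth $K$-tame structures with $N=0$. Nothing is assumed about the derivatives of the approximating structures. Here is the main result.

**Theorem 1.1.** *Let $M=\mathbb{CP}^n$ with the Fubini–Study form, let $1\le K<\infty$, and let $J\in\mathcal J_K(M)$. Then there is a homeomorphism $F:M\to\mathbb{CP}^n$ such that*
$$dF\circ J=i\,dF,\qquad F\in W^{1,2}\cap C^{\alpha},\qquad F^{-1}\in W^{1,2}\cap C^{1/K}.\tag{1.4}$$
*The exponent $\alpha>0$ and bounds for these norms depend only on $n$ and $K$. On any open set, the $J$-holomorphic functions are exactly the functions $h\circ F$ with $h$ holomorphic. In particular, $F$ is unique up to a projective transformation.*

The definition of $\mathcal J_K$ is a strong form of the equation $N=0$. Before going on, we show that the weak form would not suffice.

**Proposition 1.2.** *Let $n\ge2$ and $K>2$. There is a $K$-tame structure $J$ on $\mathbb{CP}^n$, in $W^{1,p}$ for all $p<2$, with $N=0$ almost everywhere, whose holomorphic functions do not separate points in any neighborhood of a certain point.*

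*Proof.* Consider the winding map
$$W[z_0:\dots:z_n]=\bigl[z_0^2/|z_0|:\dots:z_n^2/|z_n|\bigr].$$
It preserves moduli and doubles arguments. Thus, off the coordinate hyperplanes, $W^*\omega=2\omega$ and $|dW\xi|\ge|\xi|$.

Set $q=[1:0:1:\dots:1]$ and $H=\{z_1=0\}$. Choose a symplectic diffeomorphism $\phi$, fixing $q$ and $C^1$-close to the identity, for which $d\phi(T_qH)$ is not a complex subspace. Then $J'=\phi^*i$ is integrable and $(K/2)$-tame, so $J=W^*J'$ is $K$-tame. Off the coordinate hyperplanes, $J$ is smooth, $N=0$, and $|\nabla J|$ is at most a constant divided by the distance to them. Hence $J\in W^{1,p}$ for $p<2$.

Near $q$, the map $W$ is a double cover branched along $H$, with involution $\tau:z_1\mapsto-z_1$. Let $f$ be $J$-holomorphic there. It is continuous, by (2.2) below. Write $(f-f\circ\tau)^2=h\circ W$. Then $h$ is continuous, vanishes on $H$, and is $J'$-holomorphic off $H$. By Radó's theorem it is $J'$-holomorphic. Since $T_qH+J'T_qH$ is the whole tangent space, $H$ is a set of uniqueness near $q$. So $h=0$ and $f=f\circ\tau$. ∎

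Remark 1.1. For $n=1$, mollifying the Beltrami coefficient shows that every $K$-tame structure lies in $\mathcal J_K$. Theorem 1.1 is then the classical theorem, where the exponent $1/K$ is optimal.

Remark 1.2. A $K$-tame structure satisfying the hypotheses of [HT] lies in $\mathcal J_{K'}$ for all $K'>K$. Indeed, [HT] provides a $C^1$ biholomorphism onto a complex manifold, and this can be approximated in $C^1$ by smooth diffeomorphisms. But elements of $\mathcal J_K$ can have large oscillation at every point of a set of positive measure. For an example, pull back $i$ by rescaled copies of one compactly supported symplectic diffeomorphism, placed in disjoint balls of small total volume whose union is dense in a Darboux chart.

Remark 1.3. The theorem is global, and the proof uses projective geometry throughout. For $n\ge2$ one cannot cut off $A$ while keeping $N=0$, so the theorem does not imply the corresponding local statement on an arbitrary manifold. We do not prove that statement.

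The paper is arranged as follows. Section 2 contains estimates that depend only on $K$. In §3 we show that a smooth, tame, integrable structure on $\mathbb{CP}^n$ is standard. The main task is to control the resulting biholomorphisms. We prove in §4 that, once normalized, they are equicontinuous, and in §5 that their limits are injective. Theorem 1.1 follows in §6. In §7 we treat (1.2) on $\mathbb C^n$, and also tori and quotients of the ball.

## 2. Preliminaries

Until §7, $M=\mathbb{CP}^n$, and lines have area $\pi$. Unless we say otherwise, the constants $c,C>0$ depend only on $n$ and $K$. We write $B(x,r)$ for geodesic balls in $M$, and fix $r_0$ less than the injectivity radius.

Applying (1.3) to $J\xi$ gives $|J\xi|\le K|\xi|$. So the $K$-tame structures on a tangent space form a compact set. For a real covector $a$, put $a^c=-a\circ J$, and put $d^cu=(du)^c$. On a $J$-complex subspace $V$ of complex dimension $d\ge1$, with its complex orientation, we have
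$$\omega^d\ge c\,dV,\qquad a\wedge a^c\wedge\omega^{d-1}\ge c\,|a|^2\,dV\quad(a\in V^*).\tag{2.1}$$
To see this, join $\omega|_V$ to its $(1,1)$ part by a segment. Every form on the segment tames $J$ and so is nondegenerate, which gives $\omega^d>0$. The same fact for the complex hyperplane $\ker a\cap\ker a^c$ gives positivity in the second formula. Compactness gives the constant.

If $f=u+iv$ satisfies (1.1), then $d^cu=dv$, so
$$d\,(d^cu\wedge\omega^{n-1})=0.\tag{2.2}$$
By (2.1) this is a uniformly elliptic equation in divergence form. Hence $J$-holomorphic functions satisfy the De Giorgi–Nash–Moser Hölder estimate ([GT], Theorem 8.24), with constants depending only on $n$ and $K$.

In the rest of this section all structures are smooth, integrable and $K$-tame. The first lemma is the length–area argument of [Mor].

**Lemma 2.1.** *Let $f$ be a holomorphic map from the unit disc to $(M,J)$, with area $E=\int f^*\omega\le\pi-\delta$, where $\delta>0$. Then*
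$$\operatorname{dist}(f(\zeta),f(\zeta'))\le C_\delta E^{1/2}|\zeta-\zeta'|^{1/K},\qquad|\zeta|,|\zeta'|\le1/2.$$

*Proof.* Fix a center. Let $E(\rho)$ be the area over the disc of radius $\rho$, and let $L(\rho)$ be the length of the image of its boundary. By (1.3) and the Cauchy–Schwarz inequality,
$$L(\rho)^2\le2\pi K\rho\,E'(\rho).\tag{2.3}$$
A short loop of length $L$ bounds, in a Darboux chart, a disc whose symplectic area $a$ satisfies $|a|\le(1+CL)L^2/4\pi$. We have $E(\rho)-a\in\pi\mathbb Z$, so $E(\rho)=a$ when $L(\rho)$ is small in terms of $\delta$. Therefore, for all $\rho$,
$$E(\rho)\le C_\delta L(\rho)^2,\qquad E(\rho)\le\bigl(1+C_\delta E(\rho)^{1/2}\bigr)L(\rho)^2/4\pi.$$
The first inequality and (2.3) give $E(\rho)\le C_\delta\rho^{2\gamma}$ for some $\gamma>0$. The second then gives $(\log E(\rho))'\ge2(1-C_\delta\rho^\gamma)/(K\rho)$. Hence $E(\rho)\le C_\delta E\rho^{2/K}$. By (1.3), area controls the Dirichlet integral, so Morrey's Dirichlet growth theorem applies. ∎

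Next is a simple case of bubbling; compare [Gro] and [PP].

**Lemma 2.2.** *Let $f_j:\mathbb{CP}^1\to(M,J_j)$ be holomorphic maps of area $\pi$. Along a subsequence, one of the following holds.*

*(a) The $f_j$ are bounded in $C^{1/K}$ and converge uniformly.*

*(b) There is a point $p$ such that the $f_j$ converge to a constant locally uniformly off $p$, and no subsequence is equicontinuous at $p$.*

*Proof.* We may assume that the measures $f_j^*\omega$ converge weakly. If the limit is not a point mass, every point has a neighborhood of mass less than $\pi$, and Lemma 2.1 gives (a). If it is a point mass at $p$, Lemma 2.1 gives convergence to a constant off $p$, along a subsequence. Equicontinuity at $p$ would make $f_j$ null-homotopic for large $j$, which is impossible. ∎

In case (b) we say that the sequence *bubbles at $p$*.

**Lemma 2.3.** *Let $V$ be a compact complex submanifold of $(M,J)$, of dimension $d\ge1$. Let $u\ge0$ be smooth and plurisubharmonic on $V\cap B(x,r)$, where $r\le r_0$. Then*
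$$\sup_{V\cap B(x,r/2)}u^2\le Cr^{-2d}\int_{V\cap B(x,r)}u^2.\tag{2.4}$$

*Proof.* Let $D\Subset V\cap B(x,r)$ be smoothly bounded. By the isoperimetric inequality of [FF], $\partial D$ bounds a current $D'$ in $B(x,r)$ of mass at most $C\operatorname{vol}(\partial D)^\kappa$, where $\kappa=2d/(2d-1)$. Since $\omega^d$ is exact on the ball, (2.1) gives
$$c\operatorname{vol}D\le\int_D\omega^d=\int_{D'}\omega^d\le C\operatorname{vol}(\partial D)^\kappa.$$
By the coarea formula, $\|\varphi\|_{L^\kappa}\le C\|d\varphi\|_{L^1}$ for $\varphi$ compactly supported in $V\cap B(x,r)$.

Let $v\ge0$ be smooth and plurisubharmonic, and let $0\le\chi\le1$ be a cutoff. Integrate by parts in $\int\chi^2v\,dd^cv\wedge\omega^{d-1}\ge0$ and use (2.1). This gives $\int\chi^2|dv|^2\le C\int|d\chi|^2v^2$. Consequently
$$\|\chi^2v^2\|_{L^\kappa}\le C\|d\chi\|_\infty\int_{\operatorname{supp}\chi}v^2.$$
Following Moser, apply this to $v=(u+\varepsilon)^{\kappa^m}$, $m\ge0$, with nested cutoffs satisfying $\|d\chi_m\|_\infty\le C2^m/r$. Since $\sum\kappa^{-m}=2d$, we obtain (2.4) on letting $\varepsilon\to0$. ∎

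## 3. The smooth case

To distinguish domain from target, write $P$ for $\mathbb{CP}^n$ with its standard complex structure, and $\beta$ for its Fubini–Study form.

**Proposition 3.1.** *If $J$ is a smooth integrable structure on $M$ tamed by $\omega$, then $X=(M,J)$ is biholomorphic to $P$.*

We combine Gromov's count of lines with the method used in [Mori] and [CMS] to characterize projective space. We give the details because $X$ is not assumed to be algebraic or Kähler.

*Proof.* We may assume $n\ge2$. Call a holomorphic map $f:\mathbb{CP}^1\to X$ of area $\pi$ a line. Since $\pi$ is the least positive period of $\omega$, lines are not multiple covers, and they form a compact set modulo reparametrization. Tame structures are all homotopic, so $\deg f^*TX=n+1$.

The lines form a complex space [Dou]. Stratify its reduction by countably many manifolds, and choose $x$ to be a regular value of $f\mapsto f(0)$ on every stratum. If $f(0)=x$, the sections of $f^*TX$ span $T_xX$. So $f^*TX$ has no negative summand, and $H^1(f^*TX\otimes\mathcal O(-1))=0$.

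It follows that the lines with $f(0)=x$, modulo automorphisms fixing $0$, form a compact complex manifold $T$ of dimension $n-1$, cut out transversally. The universal family is a $\mathbb{CP}^1$-bundle $U\to T$. It has a section $\sigma$ and an evaluation map $e:U\to X$ with $e(\sigma)=x$. The degree of $e$ is the Gromov–Witten count of lines through two points. This is independent of the tame structure and equals $1$ ([Gro]; [MS], Chapter 7). Holomorphic maps have nonnegative degree, so one component of $U$ has degree $1$. We discard the others.

We claim that $e^{-1}(y)$ is finite for $y\ne x$. Suppose it has an irreducible component $S$ of positive dimension. Points of $S$ are lines with $f(0)=x$ and $f(\infty)=y$, modulo $\zeta\mapsto\lambda\zeta$. Use holomorphic coordinates centered at $x$ and $y$. Choose a Taylor coefficient $\tau$ of $f$ at $\infty$, of order $b\ge1$, that is not identically zero on $S$. If $s$ is a Taylor coefficient at $0$, of order $a\ge1$, then $s^b\tau^a$ is a holomorphic function on the compact set $S$, hence constant. Near a point where $\tau\ne0$, fix the parametrization by $\tau=1$. Then every $s$ is locally constant, so $f$ does not vary. This contradiction proves the claim.

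Thus $e:U\setminus e^{-1}(x)\to X\setminus\{x\}$ is proper and finite of degree $1$, hence biholomorphic. The Jacobian divisor $R$ of $e$ lies in $e^{-1}(x)$, so it contains no fiber of $U\to T$. Each of its components therefore has positive degree on the fibers. The total degree is $(n+1)-2=n-1$. In coordinates with $\sigma=\{t=0\}$,
$$e(t,s)=t\,v(s)+O(t^2),\qquad\det de=t^{n-1}\det(v,\partial_sv)+O(t^n).$$
Hence $R=(n-1)\sigma$, and $\det(v,\partial_sv)$ never vanishes.

So $[v]:T\to\mathbb P(T_xX)$ is a covering, and therefore a biholomorphism. Near $\sigma$, the map $e$ is the blow-up of $x$. Injectivity of $e$ off $e^{-1}(x)$ now shows that $e^{-1}(x)=\sigma$. The normal bundle of $\sigma$ is $\mathcal O(-1)$, so $U\setminus\sigma$ is an affine bundle modeled on $\mathcal O(1)$. Since $H^1(\mathbb{CP}^{n-1},\mathcal O(1))=0$, it is the total space of $\mathcal O(1)$, which is $P$ minus a point. The resulting biholomorphism with $X\setminus\{x\}$ extends across the point. ∎

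## 4. Normalization and equicontinuity

Let $J$ be smooth, integrable and $K$-tame, and let $G:P\to(M,J)$ be biholomorphic. The form $G^*\omega$ is cohomologous to $\pm\beta$ and is positive on lines, so the sign is $+$. Thus
$$\int_P(G^*\omega)^d\wedge\beta^{n-d}=\pi^n,\qquad0\le d\le n.\tag{4.1}$$
In any unitary frame, multiplying a $2d$-form by $\beta^{n-d}$ amounts, up to a constant, to summing its restrictions to the coordinate $d$-planes. We may apply (2.1) on each of these.

For example, let $s_1\ge\dots\ge s_n$ be the singular values of $dG$, using the $J$-Hermitian norm $\omega(\xi,J\xi)^{1/2}$ in the target. Then the integrand in (4.1) is at least $c\,s_1^2\cdots s_d^2\,\beta^n$. This bounds the real minors of $dG$ of even order, and the Cauchy–Schwarz inequality handles odd orders. So
$$\|dG\|_{L^2}\le C,\qquad\|\Lambda^m dG\|_{L^1}\le C,\quad1\le m\le2n.\tag{4.2}$$

We call $G$ *balanced* if, in homogeneous coordinates $w$,
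$$\int_P\frac{w_a\bar w_b}{|w|^2}\,G^*\omega^n=\frac{\pi^n}{n+1}\,\delta_{ab}.\tag{4.3}$$
As in [BLY], this can always be arranged. The function $g\mapsto\int\log(|gw|/|w|)\,G^*\omega^n$ tends to $+\infty$ at infinity in $SL(n+1,\mathbb C)$, and at its minimum $G\circ g^{-1}$ is balanced.

**Proposition 4.1.** *Let $J_j$ be smooth, integrable and $K$-tame. Then every sequence of balanced biholomorphisms $G_j:P\to(M,J_j)$ has a uniformly convergent subsequence.*

*Proof.* Put $\omega_j=G_j^*\omega$. We may assume that the measures $\omega_j\wedge\beta^{n-1}$ converge weakly to a measure $\mu$. We may also assume that the graphs of the $G_j$ converge in the Hausdorff sense to a compact set $\Gamma\subset P\times M$. Let $\Gamma_p$ be its fiber over $p$, and let $I$ be the set where $\Gamma_p$ has more than one point. It suffices to prove that $I$ is empty. When lines $\ell_j$ converge to $\ell$, we identify them with $\ell$ by unitary maps tending to the identity.

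*Step 1: $I$ is closed.* If $p\in I$, there are $p_j,p_j'\to p$ whose images have different limits. Let $\ell_j$ be the line through $p_j$ and $p_j'$. By Lemma 2.2, a subsequence of $G_j|_{\ell_j}$ bubbles at $p$. Its constant limit lies in $\Gamma_p$, because $\Gamma$ is closed. So all limit points of the sets $G_j(\ell_j)$ along this subsequence lie in $\Gamma_p$. These spheres are not null-homotopic, whence $\operatorname{diam}\Gamma_p\ge r_0$. This is a closed condition on $p$.

In particular, $G_j$ converges locally uniformly on $P\setminus I$ to a continuous map $G$.

*Step 2: $I\ne P$.* Choose a point $p$ at which the $\mu$-measure of the ball of radius $r$ is $O(r^{2n})$; almost every point will do. In this step constants may depend on $p$. Use affine coordinates near $p$, with Euclidean form $\beta_0$. If $B$ is a Euclidean ball of radius $r$, then
$$\operatorname{mean}_\ell\int_{\ell\cap B}\omega_j=(\pi r^2)^{1-n}\int_B\omega_j\wedge\beta_0^{n-1},\tag{4.4}$$
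where the mean is over lines through the center. This is Lelong's formula. It follows on applying Stokes' theorem to a primitive of $\omega_j$, since $\beta_0|_{\partial B}$ is $r^2$ times the pull-back of the Fubini–Study form of $\mathbb{CP}^{n-1}$.

Let $x\in\Gamma_p$, and choose $p_j\to p$ with $G_j(p_j)\to x$. Center $B$ at $p_j$. For fixed small $r$ and large $j$, the mean (4.4) is at most $Cr^2$. So three quarters of the discs $\ell\cap B$ have area at most $4Cr^2$. By Lemma 2.1, $G_j$ is within $C'r$ of $G_j(p_j)$ on three quarters of the ball of radius $r/2$ about $p_j$. The same applies to any $x'\in\Gamma_p$, and the two sets meet for large $j$. Hence $\operatorname{dist}(x,x')\le2C'r$ for every small $r$, and $p\notin I$.

*Step 3: $I$ is a linear subspace, and $G$ is constant on $\ell\setminus I$ for every line $\ell$ that meets $I$.* Let $\ell\not\subset I$, and let $p$ be a boundary point of $\ell\cap I$ in $\ell$. Let $x_0$ be a cluster value of $G|_{\ell\setminus I}$ at $p$. Choose $x\in\Gamma_p\setminus\{x_0\}$ and $p_j\to p$ with $G_j(p_j)\to x$. Suppose $p_j\in\ell_j$ and $\ell_j\to\ell$. No subsequence of $G_j|_{\ell_j}$ can converge uniformly near $p$, because the limit would take both values $x$ and $x_0$ there. So the subsequence given by Lemma 2.2 bubbles at $p$. In particular $G$ is constant on $\ell\setminus I$.

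If $\ell\cap I$ had two points, it would have two boundary points $p,q$, since one point does not disconnect a sphere. The lines through the corresponding $p_j$ and $q_j$ would then bubble at both, contrary to Lemma 2.2. Thus a line with two points in $I$ lies in $I$.

*Step 4: $I$ is empty.* Suppose $p\in I$. Near any point outside $I$, choose coordinates in which a real coordinate vector field $Y$ is tangent to the lines through $p$. By Step 3, $G$ is invariant under the flow of $Y$. Let $u_j^1,\dots,u_j^{2n}$ be the components of $G_j$ in a chart of $M$, and let $u^1,\dots,u^{2n}$ be those of $G$. By (4.2), along a subsequence, the forms $du_j^1\wedge\dots\wedge du_j^m$ converge weakly to closed forms $\Theta_m$ with measure coefficients. Uniform convergence gives
$$\Theta_m=\pm\,d(u^m\Theta_{m-1}),\qquad\Theta_0=1.$$
If $\iota_Y\Theta_{m-1}=0$, then Cartan's formula shows that $\Theta_{m-1}$ is invariant under the flow. So is $u^m\Theta_{m-1}$, and Cartan's formula then gives $\iota_Y\Theta_m=0$. By induction $\iota_Y\Theta_{2n}=0$, so $\Theta_{2n}=0$.

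Thus every weak limit of the measures $G_j^*\omega^n$ is supported in $I$. By Steps 2 and 3, $I$ lies in a hyperplane. This contradicts (4.3). ∎

## 5. Injectivity of the limit

**Proposition 5.1.** *Let $J_j$ be smooth, integrable and $K$-tame. If biholomorphisms $G_j:P\to(M,J_j)$ converge uniformly to $G$, then $G$ is a homeomorphism.*

The map $G$ is continuous and onto. Fix $x\in M$ and put $Z=G^{-1}(x)$. We must show that $Z$ is a point. Choose $r_j\to0$ with $r_j>2\sup\operatorname{dist}(G_j,G)$, and set
$$U_j=G_j^{-1}(B(x,r_j)).$$
Then $G_j(Z)\subset B(x,r_j/2)$, and every neighborhood of $Z$ contains $U_j$ for large $j$. Since $U_j$ is diffeomorphic to a ball, $Z$ is connected, and
$$\beta=d\eta\ \text{ on a neighborhood of }Z,\tag{5.1}$$
with $\eta$ smooth and bounded. Hence $Z$ contains no compact complex curve. We will produce such a curve if $Z$ is not a point.

Call a linear subspace $\Lambda\subset P$ of dimension $d\ge1$ *good* if
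$$\theta(\Lambda)=\liminf_{j\to\infty}\ r_j^{-2d}\operatorname{vol}G_j(\Lambda\cap U_j)<\infty.$$

**Lemma 5.2.** *For $1\le d\le n$, almost every $d$-plane is good. In particular $P$ is good.*

*Proof.* Here constants may depend on $\eta$, but not on $j$. Put $\omega_j=G_j^*\omega$ and
$$a_d(\rho)=\int_{G_j^{-1}(B(x,\rho))}\omega_j^d\wedge\beta^{n-d},\qquad S=\omega_j^{d-1}\wedge\beta^{n-d}.$$
For real covectors $a,b$, applying (2.1) on the coordinate $d$-planes gives
$$|a\wedge b\wedge S|\le C(a\wedge a^c\wedge S)^{1/2}(b\wedge b^c\wedge S)^{1/2}.$$

Let $\rho\le2^nr_j$, with $j$ large. Let $\chi$ be the pull-back by $G_j$ of a cutoff that equals $1$ on $B(x,\rho)$, is supported in $B(x,2\rho)$, and has gradient at most $2/\rho$. Again by (2.1),
$$d\chi\wedge d^c\chi\wedge S\le C\rho^{-2}\omega_j\wedge S,\qquad\eta\wedge\eta^c\wedge S\le C\beta\wedge S.$$
Since $S$ is closed, (5.1) yields
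$$\int\chi^2\beta\wedge S=-2\int\chi\,d\chi\wedge\eta\wedge S\le C\rho^{-1}a_d(2\rho)^{1/2}\Bigl(\int\chi^2\beta\wedge S\Bigr)^{1/2}.$$
Thus $a_{d-1}(\rho)\le C\rho^{-2}a_d(2\rho)$. As $a_n(\rho)\le C\rho^{2n}$, we get $a_d(r_j)\le Cr_j^{2d}$.

By Crofton's formula, $a_d(r_j)$ is a constant times the mean of $\int_{\Lambda\cap U_j}\omega_j^d$ over all $d$-planes. Now use (2.1) and Fatou's lemma. ∎

Say that $p$ is a *peak point* of a compact set $Y\subset P$ if some smooth strictly plurisubharmonic function, defined near $p$, has a local maximum on $Y$ at $p$. If $Y$ lies in a linear subspace, one may equally use functions on that subspace. Compact sets without peak points are the local maximum sets of [Slo]. A nonempty compact subset of an affine chart always has a peak point, as one sees by maximizing $|z|^2$.

**Lemma 5.3.** *If $\Lambda$ is good, then $Y=Z\cap\Lambda$ is the union of a finite set and a compact set without peak points. If also $Y$ lies in an affine chart, then $Y$ is finite.*

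*Proof.* Let $p$ be a peak point. Subtract a small multiple of $|z-p|^2$ from the function in the definition, and then rescale it. For each sufficiently small ball $D$ about $p$, this gives a strictly plurisubharmonic $u$ near $\overline D$ with
$$u(p)=1,\qquad u\le1\ \text{on }Y\cap\overline D,\qquad u<0\ \text{on }Y\cap\partial D.\tag{5.2}$$
Fix a smooth convex nondecreasing function $\varphi$ that vanishes on $(-\infty,0]$ and has $\varphi(1)=1$. The sets $\Lambda\cap U_j$ shrink to $Y$. So for large $j$, the function equal to $\varphi(u)$ on $D$ and to $0$ elsewhere is smooth and plurisubharmonic on $\Lambda\cap U_j$, and is at most $\varphi(2)$ there. Lemma 2.3, applied on $G_j(\Lambda)$, gives
$$\operatorname{vol}G_j(\Lambda\cap U_j\cap D)\ge c\,r_j^{2d},$$
with $c$ depending only on $n$ and $K$. Using disjoint balls, we see that $Y$ has at most $\theta(\Lambda)/c$ peak points.

Now take $D$ of radius less than $1$ and containing no peak point other than $p$. If $p$ is not isolated in $Y$, there is a point $q\ne p$ of $Y\cap D$ with $u(q)>0$. For small $\delta>0$, the function $u+\delta\log|z-p|$ is positive at $q$, negative on $Y\cap\partial D$, and $-\infty$ at $p$. Its maximum on $Y\cap\overline D$ is then attained at another peak point, a contradiction.

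So the peak points are isolated, and removing them leaves a compact set without peak points. In an affine chart such a set is empty. ∎

For the next lemma we need a known result. An *analytic multifunction* on $\mathbb C$ is an upper semicontinuous map $t\mapsto E(t)$ to nonempty compact subsets of $\mathbb C$ with the following property. If $\psi$ is plurisubharmonic near the graph over an open set, then $t\mapsto\max_{w\in E(t)}\psi(t,w)$ is subharmonic on that set. Aupetit's scarcity theorem ([Aup], Chapter VII) applies when $E(t)$ is finite for all $t$ in a set of positive capacity. It states that then, off a closed discrete set, $E(t)$ consists of a fixed finite number of points, given locally by holomorphic functions.

**Lemma 5.4.** *Let $\Lambda^-\subset\Lambda^+$ be linear subspaces of dimensions $d-1$ and $d+1$, with $\Lambda^-=\emptyset$ if $d=0$. Let $\Lambda_t$, $t\in\mathbb{CP}^1$, be the $d$-planes between them. Suppose $Y\subset\Lambda^+\setminus\Lambda^-$ is nonempty and compact, has no peak points, and meets almost every $\Lambda_t$ in a finite set. Then $Y$ contains a compact complex curve.*

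*Proof.* Each $\Lambda_t$ meets $Y$, since otherwise $Y$ would lie in an affine chart. Take affine coordinates $(t,w_1,\dots,w_d)$ on $\Lambda^+\setminus\Lambda_\infty$. Because $Y$ misses $\Lambda^-$, the quantity $|w|/(1+|t|)$ is bounded on $Y$.

If $D\subset\mathbb C$ is a disc and $\psi$ is plurisubharmonic near $Y\cap\{t\in\overline D\}$, then the maximum of $\psi$ on this set is attained over $\partial D$. For smooth $\psi$, this follows on adding $\varepsilon(|t|^2+|w|^2)$ and using the absence of peak points. The general case follows by decreasing approximation. Apply this principle to $\psi(t,w_a)-h(t)$, with $h$ harmonic. It shows that
$$E_a(t)=\{w_a:(t,w)\in Y\}$$
is an analytic multifunction.

By the scarcity theorem, the elementary symmetric functions of the points of $E_a(t)$ are holomorphic off a discrete set. They are locally bounded and have polynomial growth, so they are polynomials. We obtain a polynomial $Q_a(t,w_a)$, monic in $w_a$, that vanishes on $Y$ over the complement of the discrete set. By the maximum principle above, it vanishes over that set too. Hence $Y\setminus\Lambda_\infty$ lies in the algebraic set $\mathcal C=\{Q_1=\dots=Q_d=0\}$, which has dimension one.

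Since $Y\setminus\Lambda_\infty$ is uncountable, it meets a one-dimensional connected component $\mathcal C_0$ of the regular part of $\mathcal C$. Suppose it does not contain $\mathcal C_0$. Near a boundary point of $Y\cap\mathcal C_0$ in $\mathcal C_0$, take coordinates $(\zeta,z')$ with $\mathcal C=\{z'=0\}$, and take a nearby point $(\zeta_0,0)\notin Y$. The strictly plurisubharmonic function $|\zeta-\zeta_0|^{-2}+|z'|^2$ has a local maximum on $Y$ at a point nearest to $(\zeta_0,0)$. This is impossible. So $Y$ contains the closure of $\mathcal C_0$, which is a projective curve. ∎

*Proof of Proposition 5.1.* Let $d\ge0$ be the least integer for which the $d$-planes meeting $Z$ form a set of positive measure.

Suppose $d\le n-1$. By Lemma 5.2 and Fubini's theorem on the flag manifold, we can choose $\Lambda^-\subset\Lambda^+$, of dimensions $d-1$ and $d+1$, such that:

1. $\Lambda^-$ misses $Z$, and $\Lambda^+$ is good;
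2. $\Lambda_t$ meets $Z$ for a set of $t$ of positive measure;
3. if $d\ge1$, almost every $\Lambda_t$ is good.

For almost every $t$, the set $Z\cap\Lambda_t$ is finite. This is trivial if $d=0$. Otherwise it follows from Lemma 5.3, since the set lies in the affine space $\Lambda_t\setminus\Lambda^-$. On the other hand, $Z\cap\Lambda^+$ is infinite, so by Lemma 5.3 it contains a nonempty compact set without peak points. Lemma 5.4 now gives a compact curve in $Z$, contrary to (5.1).

Therefore $d=n$, and some hyperplane misses $Z$. By Lemma 5.3 with $\Lambda=P$, the set $Z$ is finite. Being connected, it is a point. ∎

## 6. Proof of the main theorem

Consider all balanced biholomorphisms $G:P\to(M,J)$, where $J$ ranges over the smooth, integrable, $K$-tame structures. By Propositions 4.1 and 5.1, every sequence of them has a subsequence converging uniformly to a homeomorphism. The inverses then converge uniformly too. So the maps $G$ and their inverses $F$ form equicontinuous families.

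In particular, restrictions of the maps $G$ to lines cannot bubble. By Lemma 2.2 they are uniformly bounded in $C^{1/K}$. Any two points lie on a line, so the maps $G$ are uniformly bounded in $C^{1/K}$. They are bounded in $W^{1,2}$ by (4.2).

By equicontinuity, $F$ maps each ball of some fixed radius into the unit ball of an affine chart. So (2.2) gives a uniform $C^\alpha$ bound for $F$. The identity $\int_MF^*\beta\wedge\omega^{n-1}=\pi^n$ and (2.1) give a uniform $W^{1,2}$ bound.

Now let $J\in\mathcal J_K(M)$, with approximating structures $J_j$. By Proposition 3.1 there are balanced biholomorphisms $G_j:P\to(M,J_j)$. Along a subsequence, $F_j=G_j^{-1}$ converges uniformly, and weakly in $W^{1,2}$, to a homeomorphism $F$ satisfying the same bounds. Since $J_j\to J$ boundedly almost everywhere, the equation $dF_j\circ J_j=i\,dF_j$ passes to the limit. This proves (1.4).

If $h$ is holomorphic, then $h\circ F$ is $J$-holomorphic by the chain rule. For the converse, let $f$ be $J$-holomorphic near the closure of a small ball $B$, with $F(\overline B)$ in an affine chart with coordinates $w$. Recall that $f$ is continuous. Put $dw=dw_1\wedge\dots\wedge dw_n$ and
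$$\Omega^j=F_j^*dw,\qquad\Omega_a^j=F_j^*(\iota_{\partial/\partial w_a}dw).$$
By (2.1) and (4.1), these forms are bounded in $L^2(B)$. Let $\Omega$ and $\Omega_a$ be weak limits along a subsequence. Then $\Omega$ is closed and has type $(n,0)$ for $J$. For every holomorphic polynomial $Q$, passing to the limit gives
$$d\bigl(Q(F)\,\Omega_a\bigr)=\frac{\partial Q}{\partial w_a}(F)\,\Omega.\tag{6.1}$$
The $\Omega^j$ have primitives that converge strongly in $L^2$, so $\Omega^j\wedge\overline{\Omega^j}\to\Omega\wedge\overline\Omega$ weakly as measures. Therefore
$$\int\varphi(F)\,\Omega\wedge\overline\Omega=\int\varphi\,dw\wedge d\bar w,\qquad\varphi\in C_c(F(B)).\tag{6.2}$$

Let $R$ be another holomorphic polynomial, and let $\chi\in C_c^\infty(B)$. The function $g=fR(F)$ is bounded and $J$-holomorphic. Thus $dg\wedge\Omega=0$, and $d(\chi g\Omega)=g\,d\chi\wedge\Omega$. Stokes' theorem is valid for the product of two $L^2$ forms with $L^2$ exterior derivatives. With (6.1) it gives, for $\varphi=R\overline Q$,
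$$\int\chi f\,\frac{\partial\varphi}{\partial\bar w_a}(F)\,\Omega\wedge\overline\Omega=\pm\int f\,\varphi(F)\,d\chi\wedge\Omega\wedge\overline{\Omega_a}.\tag{6.3}$$
By linearity and $C^1$ approximation, (6.3) holds for all smooth $\varphi$. Take $\varphi\in C_c^\infty(F(B))$, and take $\chi=1$ near the support of $\varphi\circ F$. The right side vanishes, and (6.2) gives
$$\int(f\circ F^{-1})\,\frac{\partial\varphi}{\partial\bar w_a}\,dw\wedge d\bar w=0.$$
Hence $f\circ F^{-1}$ is holomorphic.

Finally, if $F'$ is another homeomorphism satisfying (1.4), then $F'\circ F^{-1}$ is a holomorphic bijection of $P$, and so is projective. The proof of Theorem 1.1 is complete. ∎

## 7. Further results

We first obtain the analogue of the principal solution of the Beltrami equation.

**Proposition 7.1.** *Let $n\ge2$ and $k<1$. Let $A$ be an almost everywhere limit of smooth matrix functions on $\mathbb C^n$ that have norm at most $k$, are supported in a fixed ball $B$, and satisfy $N=0$. Then there is a unique homeomorphism $F\in W^{1,2}_{\rm loc}$ of $\mathbb C^n$ that solves (1.2) and is the identity outside $B$. Both $F$ and $F^{-1}$ are Hölder continuous.*

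*Proof.* After a dilation we may take $B$ so small that the Fubini–Study form is nearly Euclidean on it. Extend the structures by the standard one. They are then uniformly tame on $\mathbb{CP}^n$, and Theorem 1.1 gives a map $F$ that is biholomorphic off $\overline B$.

The image of the hyperplane at infinity is a complex hypersurface that generates $H_{2n-2}(\mathbb{CP}^n)$, so it is a hyperplane. We may take it to be the hyperplane at infinity. Then $F(z)=O(|z|)$. By the theorems of Hartogs and Liouville, $F$ agrees outside $B$ with an invertible affine map, and we compose with its inverse. Uniqueness follows from Theorem 1.1. ∎

We turn to flat and negatively curved spaces. Here we use the result of the recent preprint [ST], that a compact complex manifold tamed by a symplectic form admits a Kähler metric. It is not needed if the approximating structures preserve $\omega$, and it is used nowhere else in this paper.

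**Proposition 7.2.** *Let $n\ge2$, and let $M$ be a flat complex torus or a compact manifold covered by the complex hyperbolic ball. If $J\in\mathcal J_K(M)$, there is a homeomorphism $F:M\to X$ satisfying (1.4), with bounds depending only on $M$ and $K$. In the first case $X$ is a complex torus, and in the second it is $M$ with its original complex structure. The $J$-holomorphic functions are the holomorphic functions of $F$.*

*Proof.* By the arguments of §6, it suffices to prove the estimates for smooth $J$. Then $(M,J)$ admits a Kähler metric.

A compact Kähler manifold with the integral cohomology ring of a torus is a complex torus [Cat]. So in the first case there is a biholomorphism $F:(M,J)\to(M,J^*)$, homotopic to the identity, with $J^*$ constant. Let $G=F^{-1}$. For a constant vector field $\xi$ we have
$$|dG\,\xi|^2\le K\,G^*\omega(\xi,J^*\xi).$$
Averaging over the torus shows that $J^*$ is $K$-tame, so these structures form a compact set. As in (4.1), the $W^{1,2}$ norms of $F$ and $G$ are bounded by cohomological quantities. Then (2.2), applied on the universal cover, gives the $C^\alpha$ bound for $F$. In particular, after a translation, the lifts of $F$ and $G$ are at uniformly bounded distance from the identity.

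In the second case, Siu's rigidity theorem [Siu] gives a diffeomorphism $F:(M,J)\to X$, homotopic to the identity, that is holomorphic or antiholomorphic. It is holomorphic by (2.1), because $\int F^*\omega\wedge\omega^{n-1}>0$. The $W^{1,2}$ bounds follow as before. Near any point, we can compose the lift of $F$ with an automorphism of the ball so that it sends this point to $0$. Then (2.2) gives the $C^\alpha$ bound.

It remains to estimate $G=F^{-1}$. Restrict its lift to a disc of unit size in a complex line, and use the notation of (2.3). In both cases $\omega$ has a uniformly bounded primitive on the image of the disc, so $E(\rho)\le CL(\rho)$. By (2.3), $E(\rho)^2\le C\rho E'(\rho)$, and integration bounds $E(1/2)$. The universal cover has nonpositive curvature, so a loop of length $L$ bounds a disc of area at most $L^2/4\pi$. Thus $E(\rho)\le L(\rho)^2/4\pi$, and (2.3) gives $E(\rho)\le C\rho^{2/K}$. The $C^{1/K}$ bound follows as in Lemma 2.1. ∎
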